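\documentclass{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\pk}{pk}
\DeclareMathOperator{\Des}{Des}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\title{Refinements of the run algebras in Solomon's descent algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

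\begin{document}
\maketitle

\begin{abstract}
Grouping permutations by their number of alternating runs and the direction of the first run
gives a subalgebra of the descent algebra, by a theorem of Josuat-Vergès and Pang.
We extend this theorem to a classification. For every $n\geq 4$, exactly four descent statistics
on $\SG_n$ determine the number of left runs and give an algebra. In particular, the run algebra
and the left peak algebra are maximal among the proper subalgebras given by descent statistics.
We also find all descent statistics that determine the number of left runs and give a left module
over the Eulerian left peak algebra. There are $2^{2n-5}$ of them.
\end{abstract}

\section{Introduction}

The peaks and valleys of a permutation $\sigma\in\SG_n$ divide it into monotone pieces, called its
{\it alternating runs}. For instance, $3672154$ has four of them: $367$, $721$, $15$ and $54$.
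Let $\run(\sigma)$ be their number, and let $\run^\circ(\sigma)$ be the number of {\it left runs},
that is, of alternating runs of $0,\sigma_1,\dots,\sigma_n$.

To any statistic $\mathrm{st}$ on $\SG_n$ one attaches the linear span of the sums
\[
  \sum_{\mathrm{st}(\sigma)=k}\sigma\ \in\ \Q[\SG_n],
\]
which we call the {\it space} of the statistic. For a few statistics this space is an algebra.
The descent set gives Solomon's descent algebra $\cD_n$ \cite{solomon}. The set of left peaks gives
the left peak algebra, and their number gives the Eulerian left peak algebra $\cP^\circ_n$
\cite{abn,petersen}. Doyle and Rockmore \cite{doyle} showed that $\run^\circ$ gives an algebra
$\cW^\circ_n$ of dimension $n$. Josuat-Vergès and Pang \cite[Theorem~3.2]{jvp} enlarged it to an
algebra $\cW^\pm_n$ of dimension $2n-2$, by recording both $\run(\sigma)$ and the direction of the
first run. Other natural refinements fail: for example, the pair formed by the numbers of peaks and
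descents does not give an algebra \cite{gesselzhuang}.

The purpose of this article is to find all the ways in which $\run^\circ$ can be refined inside the
descent algebra. We prove (Theorem~\ref{main}) that for every $n\geq4$, the only algebras between
$\cW_n^\circ$ and $\cD_n$ that are spaces of statistics are
\[
  \cW^\circ_n,\qquad \cW^\pm_n,\qquad \cV_n,\qquad \cD_n,
\]
where $\cV_n$ is the conjugate of the left peak algebra by the longest permutation. So the only
descent statistic that strictly refines the one of \cite{jvp} and gives an algebra is the descent set.

If closure under multiplication is required on one side only, the theorem of \cite{jvp} extends to
a large family of statistics, which count peaks and valleys in prescribed initial segments.
Section~\ref{sec:bij} shows that they give modules over $\cP^\circ_n$, $\cW^\circ_n$ or $\cW^\pm_n$.
As a special case, we get a short bijective proof that $\cW^\pm_n$ is an algebra. The bijection is
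Atkinson's \cite{atkinson}, which Bonnafé and Hohlweg \cite{bonnafe} adapted to other sets of
reflections. The idea of applying it to the extreme values of a permutation goes back to Schocker's
treatment of the peak algebra \cite{schocker}.

Section~\ref{sec:modules} contains the main argument, which shows that there are no other modules.
It relies on the multiplicative elements of \cite{doyle,jvp,petersen}.
In Section~\ref{sec:algebras} we decide which of the modules are algebras.

The restriction to descent statistics cannot be dropped, see Remark~\ref{outside}. Statistics that
do not determine $\run^\circ$ are not classified here.

\section{Preliminaries}

\subsection{Notations}

We write $[m]=\{1,\dots,m\}$ and $[l,m]=\{l,\dots,m\}$, and $\chi(C)$ is $1$ or $0$ according as the
condition $C$ holds or not. Let $s_i=(i,i+1)$ and $\omega=n\dots21$.
An element of $\Q[\SG_n]$ is viewed as a function on $\SG_n$, so that
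$(fg)(\sigma)=\sum_{\alpha\beta=\sigma}f(\alpha)g(\beta)$. Left multiplication acts on the values of
a permutation. The unit is denoted $\id$. The {\it mean} of $f$ is $\frac1{n!}\sum_\sigma f(\sigma)$.

The space of a statistic consists of the functions that are constant on its classes. It is closed
under the pointwise product. Two statistics with the same classes are identified.
A {\it descent statistic} is one that depends only on $\Des(\sigma)=\{i:\sigma_i>\sigma_{i+1}\}$.
We put $\cD_0=\Q$.

\subsection{Turning sets}

Put $\sigma_0=0$. An index $i\in[n-1]$ is a {\it left peak} of $\sigma$ if
$\sigma_{i-1}<\sigma_i>\sigma_{i+1}$, and a {\it valley} if $\sigma_{i-1}>\sigma_i<\sigma_{i+1}$.
Let $\pk^\circ(\sigma)$ be the number of left peaks. The {\it turning set} $T(\sigma)$ consists of the
left peaks and the valleys. Since $i$ is a descent exactly when $|T(\sigma)\cap[i]|$ is odd, we can
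view $\cD_n$ as the space of all functions of a subset $T\subseteq[n-1]$.

The {\it level} of $T$ is $|T|$, so that $\sigma$ has level $\run^\circ(\sigma)-1$.
We let $\pi_kf$ be the function that agrees with $f$ on level $k$ and is zero elsewhere, and we call
$f$ {\it homogeneous} if $f=\pi_kf$ for some $k$.

The {\it type} $\eta\in\{0,1\}$ of an element of $T$ is the parity of the number of smaller elements
of $T$. Left peaks have type $0$ and valleys have type $1$. For $p\in[n-2]$, let $k_p^\eta(T)$ be the
number of elements of type $\eta$ in $T\cap[p]$.
A {\it move of kind $(p,\eta)$} replaces an element $p+1$ of type $\eta$ by $p$, provided that
$p\notin T$. It increases $k_p^\eta$ by one and leaves all the other $k_q^\theta$ unchanged.
There is no move of kind $(1,1)$.

\begin{lemm}\label{connected}
Let $T=\{t_1<\dots<t_k\}$ and $T'=\{t'_1<\dots<t'_k\}$, and let $T\wedge T'$ be the set of the
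$\min(t_i,t'_i)$. There is a sequence of moves from $T$ to $T\wedge T'$, and the number of its moves
of kind $(p,\eta)$ is $\max(0,k_p^\eta(T')-k_p^\eta(T))$.
\end{lemm}

\begin{proof}
If $i$ is the least index with $t_i>t'_i$, then $t_i$ can be lowered by one. Repeating this leads to
$T\wedge T'$. The count follows from $k_p^\eta(T\wedge T')=\max(k_p^\eta(T),k_p^\eta(T'))$.
\end{proof}

\begin{defi}
For $A\subseteq[n-2]$ and $B\subseteq[2,n-2]$, let $\cM_{A,B}$ be the space of the statistic
\[
  \big(\run^\circ,\ (k_p^0)_{p\in A},\ (k_p^1)_{p\in B}\big).
\]
\end{defi}

Call the pair $(p,\eta)$ {\it active} for $f\in\cD_n$ if some move of this kind changes the value of
$f$. We then also say that the position $p$ is active. A pair or a position is active for a subspace
if it is so for one of its elements. By Lemma~\ref{connected}, $f\in\cM_{A,B}$ if and only if all its
active pairs lie in $(A\times\{0\})\cup(B\times\{1\})$. The only active pair of $k_p^\eta$ is
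$(p,\eta)$, so the spaces $\cM_{A,B}$ are distinct. Note that
\[
 \cW_n^\circ=\cM_{\emptyset,\emptyset},\qquad \cW_n^\pm=\cM_{\{1\},\emptyset},\qquad
 \cV_n=\cM_{\emptyset,[2,n-2]},\qquad \cD_n=\cM_{[n-2],[2,n-2]}.
\]
Indeed, the third statistic records the set of valleys and whether $n-1$ is a descent, which amounts
to the set of left peaks of $\omega\sigma\omega$.

\subsection{The multiplicative elements}\label{subsec:V}

For a positive integer $x$, let $V_x(\sigma)$ be the number of ways to cut the word $\sigma$ into $x$
possibly empty factors that are alternately increasing and decreasing, the first one being increasing.
This is the element $V^+_{x,n}$ of \cite{jvp}; the degree $n$ will be clear from the context.
Equivalently,
\begin{equation}\label{colours}
  V_x=\sum_{c:[n]\to[x]}\beta_c,
\end{equation}
where $\beta_c$ lists the letters of colour $1$ in increasing order, then those of colour $2$ in
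decreasing order, and so on. In particular the values of $V_x$ add up to $x^n$, and they are all
positive when $x\geq n$.

For $f\in\cD_l$ and $g\in\cD_m$, the value of $f\star g\in\cD_{l+m}$ at $\sigma$ is $f(\alpha)g(\beta)$,
where $\alpha$ and $\beta$ are the patterns (relative orders) of the first $l$ and the last $m$ letters
of $\sigma$. We use the following facts from \cite[Sections~2.4, 4 and~5.1]{jvp}, see also \cite{petersen}.

\begin{itemize}
\item $V_x$ lies in $\cW_n^\circ$ and vanishes on the levels $\geq x$, and $V_xV_y=V_{xy}$.
The $V_x$ with $x$ odd span $\cP_n^\circ$ and commute with $\omega$.
\item There are polynomials $I(x)$ and $J(x)=\sum_jx^jJ_j$ with coefficients in $\cD_n$ such that
$V_x=I(x)$ for even $x$ and $V_x=J(x)$ for odd $x$. Both have degree $n$, have leading coefficient
$\frac1{n!}\sum_\sigma\sigma$, and involve only exponents $j\equiv n \pmod 2$. If $n\geq1$ then $I(0)=0$.
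The $J_j$ are orthogonal idempotents of $\cP_n^\circ$ with sum $\id$. So for odd $x$, the element
$V_x$ has inverse $J(1/x)$.
\item (Splitting formula \cite{gelfand}.) $V_x(f\star g)=(V_xf)\star(V_xg)$.
\end{itemize}
We have $V_1=\id$ and, for $n\geq1$,
\begin{equation}\label{smallV}
\begin{gathered}
 V_2=2\chi(|T|\leq1),\qquad V_3=(2n+1)\chi(\pk^\circ=0)+4\chi(\pk^\circ=1),\\
 V_4=4n\,\chi(|T|\leq 1)+8\chi(2\leq|T|\leq3).
\end{gathered}
\end{equation}

\section{Bijective proof for the existence of the modules}\label{sec:bij}

\begin{theo}\label{existence}
Let $n\geq4$. Every $\cM_{A,B}$ is a left $\cP_n^\circ$-module. It is a left $\cW_n^\circ$-module if
$A\subseteq B\cup\{1\}$, and a left $\cW_n^\pm$-module if $A=B\cup\{1\}$.
The spaces $\cW_n^\circ$, $\cW_n^\pm$ and $\cV_n$ are algebras.
\end{theo}

The case $A=\{1\}$, $B=\emptyset$ is the theorem of Josuat-Vergès and Pang on $\cW^\pm_n$.

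For $P,Q\subseteq[n-1]$, let $\cB(P,Q)$ be the space of all $f\in\Q[\SG_n]$ such that
\[
  f(s_k\sigma)=f(\sigma)\quad\text{whenever } k\in P \text{ and }
  \sigma^{-1}s_k\sigma\notin\{s_q:q\in Q\}.
\]
In words, exchanging the values $k$ and $k+1$ can change $f$ only if they occupy positions $q$ and
$q+1$ with $q\in Q$. It is known that $\cD_n=\cB([n-1],[n-1])$, see \cite{atkinson}.

\begin{lemm}\label{atkinson}
We have $\cB(P,Q)\,\cB(Q,R)\subseteq\cB(P,R)$.
\end{lemm}

\begin{proof}
Let $f\in\cB(P,Q)$, $g\in\cB(Q,R)$ and $k\in P$, and suppose that
$\sigma^{-1}s_k\sigma\notin\{s_q:q\in R\}$. Given a factorization $\sigma=\alpha\beta$, put
$t=\alpha^{-1}s_k\alpha$. Send $(\alpha,\beta)$ to $(\alpha,t\beta)$ if $t\in\{s_q:q\in Q\}$, and to
$(s_k\alpha,\beta)$ otherwise. The result is a factorization of $s_k\sigma$ with the same $t$, so the
same rule defines the inverse map. The product $f(\alpha)g(\beta)$ is preserved: in the first case
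because $\beta^{-1}t\beta=\sigma^{-1}s_k\sigma$, and in the second case by the hypothesis on $f$.
Hence $(fg)(s_k\sigma)=(fg)(\sigma)$.
\end{proof}

\begin{lemm}\label{intersection}
We have $\cM_{A,B}=\cD_n\cap\cB(\{n-1\},A\cup\{n-1\})\cap\cB(\{1\},B\cup\{1,n-1\})$.
\end{lemm}

\begin{proof}
If $p\leq n-2$ and $(\sigma_p,\sigma_{p+1})=(n-1,n)$, then $T(s_{n-1}\sigma)$ is obtained from
$T(\sigma)$ by a move of kind $(p,0)$. Every move of this kind arises in this way, since the descents
of $\sigma_1\dots\sigma_{p-1}$ and of $\sigma_{p+2}\dots\sigma_n$ can be chosen freely. Likewise, the
moves of kind $(p,1)$, for $2\leq p\leq n-2$, come from multiplying by $s_1$ the permutations with
$(\sigma_p,\sigma_{p+1})=(2,1)$. Finally, exchanging two consecutive values that are not adjacent in
$\sigma$ does not change $T(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
Put $Q=\{1,n-1\}$. Exchanging $n-1$ and $n$ preserves $\pk^\circ$ unless they are the last two letters,
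and exchanging $1$ and $2$ preserves it unless they are the first two. Together with
Lemma~\ref{intersection}, this gives
\begin{align*}
 \cP_n^\circ&\subseteq\cD_n\cap\cB(\{n-1\},\{n-1\})\cap\cB(\{1\},\{1\}), &
 \cW_n^\pm&=\cD_n\cap\cB(Q,Q),\\
 \cW_n^\circ&=\cD_n\cap\cB(\{n-1\},\{n-1\})\cap\cB(\{1\},Q), &
 \cV_n&=\cD_n\cap\cB(\{n-1\},\{n-1\}),
\end{align*}
and $\cM_{A,B}\subseteq\cB(Q,A\cup B\cup Q)$. Each assertion now follows from
Lemmas~\ref{atkinson} and~\ref{intersection}.
\end{proof}

\begin{rema}\label{outside}
For $n\geq 4$ and $Q=\{1,n-1\}$, the algebra $\cB(Q,Q)$ is the space of a statistic whose classes have
at most four elements, the class of $\id$ being a singleton. So its dimension exceeds
$n!/4\geq2n-2$, while its intersection with $\cD_n$ is $\cW_n^\pm$. Thus the statistic of \cite{jvp} has
a refinement whose space is an algebra that neither contains $\cD_n$ nor is contained in it.
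\end{rema}

\section{Classification of the modules}\label{sec:modules}

\begin{theo}\label{modules}
Let $n\geq4$, and let $\cA$ be the space of a descent statistic that determines $\run^\circ$. Then
$\cA$ is a left $\cP_n^\circ$-module if and only if it is one of the $2^{2n-5}$ spaces $\cM_{A,B}$.
\end{theo}

We have to show that $k_p^\eta\in\cA$ as soon as $(p,\eta)$ is active for $\cA$. To do so, we construct
a function in $\cA$ that strictly increases along all the moves of kind $(p,\eta)$. The first three
subsections deal with the following linear setting.

\begin{defi}
A subspace of $\cD_n$ is {\it stable} if it is a left $\cP_n^\circ$-module and is preserved by all the
projections $\pi_k$.
\end{defi}

\subsection{Difference operators}

Let $n\geq4$ and $p\in[n-1]$. Throughout, we write $r=n-1-p$. For $f\in\cD_n$ we define
$\partial_p^\eta f\in\cD_{p-1}\otimes\cD_r$, seen as a function on $\SG_{p-1}\times\SG_r$, as follows.
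\begin{itemize}
\item $\partial^0_pf(\alpha,\beta)=f(\sigma)-f(s_{n-1}\sigma)$, where $\sigma$ consists of a word of
pattern $\alpha$, the letters $n,n-1$, and a word of pattern $\omega\beta$.
\item For $p\geq2$, $\partial^1_pf(\alpha,\beta)=f(\sigma)-f(s_1\sigma)$, where $\sigma$ consists of a word
of pattern $\alpha$, the letters $1,2$, and a word of pattern $\beta$. We put $\partial_1^1=0$.
\end{itemize}
In terms of turning sets, let $U$ be the subset of $[p-1]$ such that $U\cap[p-2]=T(\alpha)$ and
$|U|\equiv\eta \pmod 2$. Let $U'=T(\beta)$ and $U''=\{p+1+u:u\in U'\}$. Writing the arguments as $(U,U')$,
we have
\begin{equation}\label{partial}
  \partial_p^\eta f(U,U')=f(U\cup\{p\}\cup U'')-f(U\cup\{p+1\}\cup U''),
\end{equation}
where the element $p+1$ is omitted if $p=n-1$. So for $p\leq n-2$, the pair $(p,\eta)$ is active for $f$
exactly when $\partial_p^\eta f\neq0$. The position $n-1$ is never called active.

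\begin{lemm}\label{intertwine}
For odd $x$, we have $\partial_p^\eta(V_xf)=(V_x\otimes V_x)\,\partial_p^\eta f$.
\end{lemm}

\begin{proof}
Both sides are polynomials in $x$, so it is enough to treat the powers of $3$, hence to treat $x=3$.
Since $V_3$ commutes with $\omega$ and $\partial_p^1f=(\omega\otimes\id)\,\partial_p^0(\omega f)$ for
$p\geq 2$, we may assume $\eta=0$.

Let $s=s_{n-1}$, and let $V_3'$ be the element $V_3$ of $\Q[\SG_{n-2}]\subseteq\Q[\SG_n]$. We have
$\pk^\circ(s\tau)=\pk^\circ(\tau)+1$ for $\tau\in\SG_{n-2}$, and $\pk^\circ(s\sigma)=\pk^\circ(\sigma)$ for
$\sigma\notin\SG_{n-2}\cup s\SG_{n-2}$. So \eqref{smallV} gives
\[
  (\id-s)V_3=V_3'(\id-s).
\]
Consider the permutations with $(\sigma_p,\sigma_{p+1})=(n,n-1)$. Deleting these two letters identifies
them with $\SG_{n-2}$, compatibly with left multiplication by $\SG_{n-2}$. The restriction of $(\id-s)f$
then becomes the image of $(\id\otimes\omega)\,\partial^0_pf$ under the injective map
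$g\otimes g'\mapsto g\star g'$. The splitting formula completes the proof.
\end{proof}

For $p\leq n-2$, the functions $\partial_p^\eta f(U,\cdot)\in\cD_r$ are called the {\it slices} of $f$ at
$(p,\eta)$. The slices of a subspace are those of its elements.

\begin{lemm}\label{slices}
The slices at $(p,\eta)$ of a stable subspace span a stable subspace of $\cD_r$.
\end{lemm}

\begin{proof}
The slices of a homogeneous function are homogeneous by \eqref{partial}. For odd $x$,
Lemma~\ref{intertwine} gives
$(\id\otimes V_x)\,\partial_p^\eta f=(V_x^{-1}\otimes\id)\,\partial_p^\eta(V_xf)$. So the product of
$V_x$ with a slice of $f$ is a linear combination of slices of $V_xf$.
\end{proof}

\subsection{Removing active positions}

For each $n\geq 1$, let $E=\sum_k(-1)^k\pi_k$, and define operators on $\cD_n$ by
\[
  X(f)=V_3^{-1}E(V_3f),\qquad X_d=\sum_k\pi_{k+d}X\pi_k\quad(d\geq0).
\]
They preserve every stable subspace. Since $X_d$ raises the level by $d$, it is zero on $\cD_n$
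when $d\geq n$.

\begin{lemm}\label{X}
\begin{enumerate}
\item[i)] For $p\leq n-2$, we have $\partial_p^\eta X_d=(-1)^{\eta+1}(\id\otimes X_d)\,\partial_p^\eta$.
\item[ii)] For each $n\geq1$ there is $c_n\neq0$ such that
$X_{n-1}(f)=c_nf(\emptyset)\,\chi(T=[n-1])$ for all $f\in\cD_n$.
\end{enumerate}
\end{lemm}

\begin{proof}
Both sets in \eqref{partial} have level $|U|+1+|U'|$. Hence
$\partial_p^\eta E=(-1)^{\eta+1}(\id\otimes E)\,\partial_p^\eta$. By Lemma~\ref{intertwine} the same holds
with $X$ in place of $E$, and i) follows by comparing levels.

In ii), $c_n$ is the value of $X(\id)$ at $[n-1]$. We have $c_1=1$, so let $n\geq2$. By \eqref{smallV},
$E(V_3)=V_3-4V_2+8\,\id$. Using the polynomial identity $V_3I(x)=I(3x)$, we get
\[
  X(\id)=\id-4I(\tfrac23)+8J(\tfrac13).
\]
Let $u(x)$ and $w(x)$ be the values of $n!\,I(x)$ and $n!\,J(x)$ at $[n-1]$. We must show that
$u(\frac23)\neq2w(\frac13)$. The facts in Subsection~\ref{subsec:V} give all the roots of these monic
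polynomials. If $n$ is even,
\[
 u(x)=x^2\prod_{k=2,4,\dots,n-2}(x^2-k^2),\qquad w(x)=\prod_{k=1,3,\dots,n-1}(x^2-k^2),
\]
so $u(\frac23)$ and $w(\frac13)$ have opposite signs. If $n$ is odd,
\[
 u(x)=x\prod_{k=2,4,\dots,n-1}(x^2-k^2),\qquad w(x)=x\prod_{k=1,3,\dots,n-2}(x^2-k^2),
\]
and $|u(\frac23)|>2|w(\frac13)|$ by comparing the factors.
\end{proof}

\begin{coro}\label{isolate}
Let $\cG$ be stable, and suppose that one of its slices at $(p,\eta)$ is nonzero at $\emptyset$. Then
there is $g\in\cG$ such that:
\begin{itemize}
\item no position $q>p$ is active for $g$, and $\partial_p^{1-\eta}g=0$;
\item $\partial_p^\eta g$ is nonzero, and supported on pairs $(U,[r-1])$ with $|U|$ fixed.
\end{itemize}
\end{coro}

\begin{proof}
Choose a homogeneous $f\in\cG$ having such a slice, put $g=X_{r-1}(f)$, and apply Lemma~\ref{X}.
For $q>p$, the operator $X_{r-1}$ is zero on $\cD_{n-1-q}$, so $q$ is not active. At the position $p$,
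the differences of $g$ are supported on $U'=[r-1]$, and $\partial_p^\eta g\neq0$. As $g$ is homogeneous,
this fixes $|U|$, and in particular its parity.
\end{proof}

\subsection{Stable subspaces vanishing at the identity}

Let $\gamma\in\cD_3$ be given by $\gamma(\{1\})=-2$, $\gamma(\{2\})=1$ and
$\gamma(\emptyset)=\gamma(\{1,2\})=0$. It has mean zero, so $J_3\gamma=0$ and $J_1\gamma=\gamma$.
Hence $V_x\gamma=x\gamma$ for odd $x$, and $\Q\gamma$ is stable. It turns out to be the only
obstruction to applying Corollary~\ref{isolate}.

\begin{prop}\label{vanish}
Let $n\geq1$, and let $\cG\subseteq\cD_n$ be a nonzero stable subspace whose elements all vanish at
$\emptyset$. Then $n=3$ and $\cG=\Q\gamma$.
\end{prop}

The proof is by induction on $n$ and occupies this subsection. The mean of $g$ is $(J_ng)(\id)$, so all
elements of $\cG$ have mean zero. Applying this to the $\pi_kg$ settles the cases $n\leq3$. It also shows
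the following, since a function with no active position is constant on each level:
\begin{equation}\label{star}
  \text{an element of $\cG$ with no active position is zero.}
\end{equation}
Now let $n\geq4$, and let $p$ be the smallest position that is active for $\cG$. We distinguish two
cases and reach a contradiction in each.

\subsubsection{First case}

Suppose that, for some $\eta$, a slice of $\cG$ at $(p,\eta)$ is nonzero at $\emptyset$. Take $g$ as in
Corollary~\ref{isolate}. Its only active pair is $(p,\eta)$. In particular $\partial_p^\eta g(U,[r-1])$
depends only on $|U|$, so we may assume $\partial_p^\eta g\geq0$. By Lemma~\ref{intertwine},
$\partial^\eta_p(V_xg)$ is everywhere positive for large odd $x$.

Put $b=\eta+1$. There are moves of kind $(p,\eta)$ on level $b$, so on this level $V_xg$ is a
nonconstant function of $k_p^\eta=\chi(\max T\leq p)$. After rescaling, we find that $\cG$ contains
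\[
  h=\chi(|T|=b)\,\big(\chi(\max T\leq p)+c\big)
\]
for some constant $c$. Since $h$ has mean zero, $c\neq0$.

Let $x$ be any odd positive integer. No pair other than $(p,\eta)$ is active for $V_xh$, and there is no
move of this kind on level $b-1$. So \eqref{star} gives $\pi_{b-1}(V_xh)=0$ and $\pi_b(V_xh)=\lambda h$ for
a scalar $\lambda$. We compute $\lambda$ in two ways. By \eqref{smallV} and \eqref{partial},
\[
  \partial_p^\eta h=\tfrac1b\,V_b\otimes\id,\qquad \partial_{n-1}^\eta h=\tfrac cb\,V_b.
\]
Let $v_m(x)$ be the value of $V_x\in\cD_m$ at the identity. Evaluating Lemma~\ref{intertwine} at identity
permutations, for the positions $p$ and $n-1$, gives
\[
  \lambda=\tfrac1b\,v_{p-1}(bx)\,v_r(x),\qquad c\lambda=\tfrac cb\,v_{n-2}(bx).
\]
As $v_m(x)\sim x^m/m!$ when $x\to\infty$, it follows that
\[
  \binom{n-2}{r}=b^r,\qquad\text{where } r\geq1.
\]

If $b=1$, this forces $p=1$, so $h=\omega+c(\frac12V_2-\id)$. The mean of $h$ is zero, so
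$c(2^{n-1}-1)=-1$. Also $v_n(3)=2n+1$, and $v_n(6)=4n^2+2$ is the coefficient of $t^n$ in
$(1+t)^3/(1-t)^3$. Thus
\[
  0=(V_3h)(\id)=4+c(2n^2-2n).
\]
Together these give $2^{n-1}=1+\binom n2$. This is false for $n\geq4$, as
$2^{n-1}=1+\binom n2+\binom n4+\cdots$.

If $b=2$, we use the classical fact that a prime power dividing $\binom mr$ is at most $m$. It gives
$r\in\{1,n-3\}$ and $n-2=2^r$, so $n=4$ and $p=2$. Then $h=2134+3124+4123+c\,\chi(|T|=2)$. The
permutations of level $2$ are
\[
  2134,\ 3124,\ 4123,\ 3214,\ 4312,\ 1324,\ 1423,\ 2314,\ 3412,\ 4213,\ 2413,
\]
so $c=-3/11$. The inverses of the first nine have one left peak, and those of the last two have two.
Hence $(V_3h)(\id)=12+36c\neq0$, a contradiction.

\subsubsection{Second case}

Suppose that all slices of $\cG$ at the position $p$ vanish at $\emptyset$. By Lemma~\ref{slices} and the
induction hypothesis, $r=3$ and these slices are multiples of $\gamma$. In particular $p=n-4$.

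Everything so far applies to any nonzero stable subspace of $\cG$, so $n-4$ is active for each of them.
The kernel of $g\mapsto(\partial_p^0g,\partial_p^1g)$ in $\cG$ is stable, so this map is injective on $\cG$.
We draw two consequences.

First, $X_1(\gamma)=0$ since $\Q\gamma$ is stable. So $X_1$ is zero on $\cG$, by Lemma~\ref{X} and
injectivity. By the same lemma, the slices of $\cG$ at the position $p+1$, which lie in $\cD_2$, vanish at
$\emptyset$. They are then zero, by Lemma~\ref{slices} and the case $n=2$. So $p+1$ is not active.

Second, the eigenvalues of $V_3\otimes V_3$ on $\cD_{p-1}\otimes\gamma$ are at most $3^p=3^{n-4}$, so the
same is true for $V_3$ acting on $\cG$. On the other hand, by Lemma~\ref{intertwine}, replacing $g$ with
$V_3g$ multiplies the mean of $\partial_q^\theta g$ (over pairs of permutations) by $3^{n-2}$. Therefore
\begin{equation}\label{means}
  \partial_q^\theta g\text{ has mean zero, for all } g\in\cG,\ q\in[n-1],\ \theta\in\{0,1\}.
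\end{equation}

Take a nonzero homogeneous $g\in\cG$, of level $k+2$ say. No position below $p$ is active, so after
rescaling we have $\partial_p^\eta g=\chi(|U|=k)\,\gamma(U')$ and $\partial_p^{1-\eta}g=0$, where
$\eta\equiv k\pmod 2$. Now put $b=\eta+2$. For large odd $x$, a suitable multiple $h$ of $\pi_b(V_xg)$
satisfies
\[
  \partial_p^\eta h=\chi(|U|=\eta)\,\gamma(U'),\qquad \partial_p^{1-\eta}h=0.
\]
Let $m=p+1=n-3$, so that $m\geq b$. We now know the effect on $h$ of every move at a position $\leq m$.
Writing $i=|T\cap\{m,m+1\}|$, it follows that there are constants $y$ and $z$ such that, on level $b$,
\[
  h(T)=\begin{cases}2\chi(i=2)-y&\text{if } m+2\notin T,\\ z-\chi(i\geq1)&\text{if } m+2\in T.\end{cases}
\]

Let $N_k(m)$ be the number of permutations of level $k$ in $\SG_m$. Let $K_k$ be the number of permutations
of level $k$ in $\SG_{m+1}$ whose turning set contains $m$. Applying \eqref{means} to
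$\partial_{n-1}^\eta h$, $\partial_{n-1}^{1-\eta}h$ and $\partial_{n-2}^{1-\eta}h$ gives respectively
\begin{gather*}
 y=\frac{2K_{b-1}}{N_{b-1}(m+1)+N_b(m+1)},\qquad
 z=\frac{N_{b-2}(m+1)+K_{b-1}}{N_{b-2}(m+1)+N_{b-1}(m+1)},\\
 y+z=\frac{3N_{b-2}(m)}{N_{b-2}(m)+N_{b-1}(m)}.
\end{gather*}
It remains to see that these equations are incompatible. We have $N_0(m)=1$. Since the values of $V_x$ on
$\SG_m$ add up to $x^m$, the formulas \eqref{smallV} give
\begin{gather*}
 N_1(m)=2^{m-1}-1,\qquad L_m:=N_1(m)+N_2(m)=\tfrac14(3^m-2m-1),\\
 N_2(m+1)+N_3(m+1)=2^{m-1}(2^m-m-1).
\end{gather*}
Clearly $K_1=m$. Counting the permutations in $\SG_{m+1}$ whose first $m$ letters have a pattern of level $1$
gives $(m+1)N_1(m)=K_2+N_1(m+1)-K_1$, so $K_2=(m-1)2^{m-1}$.

For $b=2$, the equations reduce to $2m/L_{m+1}=(5-m)/2^m$. This is impossible for $m\geq5$. For
$m=2,3,4$ the left side is $\frac45,\frac13,\frac4{29}$ and the right side is $\frac34,\frac14,\frac1{16}$.

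For $b=3$, they reduce to
\[
  \frac{2(m-1)}{2^m-m-1}+\frac{(m+1)2^{m-1}-1}{L_{m+1}}=\frac{3(2^{m-1}-1)}{L_m}.
\]
Since $L_{m+1}=3L_m+m$, the second fraction alone exceeds the right side as soon as
$\big((m-8)2^{m-1}+8\big)L_m>3m(2^{m-1}-1)$. This holds for $m\geq8$, where $8L_m>3m2^{m-1}$.
The remaining values, rounded to three decimals, are as follows.
\[
\begin{array}{c|ccccc}
 m&3&4&5&6&7\\ \hline
 \text{left side}&1.833&1.218&0.838&0.586&0.412\\
 \text{right side}&1.800&1.167&0.776&0.520&0.348
\end{array}
\]
This contradiction completes the proof of Proposition~\ref{vanish}.\qed

\subsection{End of the proof of Theorem~\ref{modules}}

One direction is in Theorem~\ref{existence}. Conversely, suppose that $\cA$ is a left $\cP_n^\circ$-module.
It contains $\cW_n^\circ$ and is closed under the pointwise product, so it is stable. We show by induction on
$p$ that $k_p^\eta\in\cA$ for every pair $(p,\eta)$ that is active for $\cA$. This gives $\cA=\cM_{A,B}$, where
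$(A\times\{0\})\cup(B\times\{1\})$ is the set of active pairs.

Let $(p,\eta)$ be active, and let $\kappa$ be the list of the functions $k_q^\theta$ with $(q,\theta)$ active
and $q<p$. They belong to $\cA$ by induction. The space $\cA$ is spanned by functions with values in $\{0,1\}$,
whose slices have values in $\{-1,0,1\}$. So the span of the slices of $\cA$ at $(p,\eta)$ is neither zero nor
$\Q\gamma$. By Lemma~\ref{slices} and Proposition~\ref{vanish}, one of these slices is nonzero at $\emptyset$.

Take $g\in\cA$ as in Corollary~\ref{isolate}. It depends only on the level, on $\kappa$ and on $k_p^\eta$. So
$\partial_p^\eta g(U,[r-1])$ depends only on $|U|$ and $\kappa(U)$. Moves at positions $\geq p$ do not change
$\kappa$. Multiplying $g$ pointwise by the indicator of a suitable value of $\kappa$, and by a sign, we can
therefore assume in addition that $\partial_p^\eta g\geq0$.

For large odd $x$, the function $G=V_xg\in\cA$ strictly increases along every move of kind $(p,\eta)$, by
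Lemma~\ref{intertwine}. Its other active pairs are among those listed in $\kappa$. Let $T$ and $T'$ be in the
same class of the statistic, so that they have the same level, the same $\kappa$ and the same value of $G$.
If $k_p^\eta(T)<k_p^\eta(T')$, then Lemma~\ref{connected} gives
\[
  G(T)<G(T\wedge T')=G(T'),
\]
which is absurd. So $k_p^\eta$ is constant on the classes, that is, $k_p^\eta\in\cA$.\qed

\section{Classification of the algebras}\label{sec:algebras}

In this section $n\geq4$. For $p\in[n-1]$, let $\varepsilon_p(\sigma)$ be the sign of $\sigma_{p+1}-\sigma_p$.
Note that
\begin{equation}\label{eps}
  k_p^0(\sigma)-k_p^1(\sigma)=\tfrac12\big(1-\varepsilon_p(\sigma)\big)\qquad(p\leq n-2).
\end{equation}

\subsection{Multiplication on the left}

\begin{prop}\label{left}
The space $\cM_{A,B}$ is a left $\cW_n^\circ$-module if and only if $A\subseteq B\cup\{1\}$. It is a left
$\cW_n^\pm$-module if and only if $A=B\cup\{1\}$.
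\end{prop}

\begin{proof}
The conditions are sufficient by Theorem~\ref{existence}. In degree $2$, the product $V_2\cdot21$ is a constant
function. In degree $3$, let $\rho=213+312$ be the indicator of a valley; then $V_2\rho-2\rho$ is a constant
function. By the splitting formula and \eqref{eps}, it follows that $V_2k_p^0-2^{n-2}k_p^1$ is constant. So
in a left $\cW_n^\circ$-module, every $p\geq2$ that belongs to $A$ also belongs to $B$.

Next, $\omega\in\cW_n^\pm$, and $T(\omega\sigma)$ is obtained from $T(\sigma)$ by adding or removing $1$.
So left multiplication by $\omega$ exchanges the active pairs $(p,0)$ and $(p,1)$ for $p\geq2$. Moreover
$|T(\omega\sigma)|-|T(\sigma)|=1-2k_1^0(\sigma)$. So a left $\cW_n^\pm$-module has $A=B\cup\{1\}$.
\end{proof}

Together with Theorem~\ref{modules}, this shows that among the descent statistics that determine
$\run^\circ$, exactly $2\cdot3^{n-3}$ give left $\cW^\circ_n$-modules and exactly $2^{n-3}$ give left
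$\cW_n^\pm$-modules.

\subsection{Multiplication on the right}

\begin{lemm}\label{rightformula}
The products $\varepsilon_pV_2$ and $\varepsilon_pV_3$ are linear combinations of the $\varepsilon_q$. With
$r=n-1-p$, the coefficient of $\varepsilon_q$ is that of $t^{q-1}$ in, respectively,
\[
 2^r(1+t)^{p-1}(1-t^r)\qquad\text{and}\qquad
 (t+2)^{p-1}\big(3^r-(2t+1)^r\big)+(3t)^{p-1}(2t+1)^r.
\]
\end{lemm}

\begin{proof}
By \eqref{colours}, $(\varepsilon_pV_x)(\sigma)$ is the sum over all colourings $c$ of the sign of
$\sigma_j-\sigma_i$, where $i$ and $j$ are the positions of $p$ and $p+1$ in $\beta_c$. The colourings with
$c(p)\neq c(p+1)$ cancel in pairs, by exchanging these two colours.

If $c(p)=c(p+1)=l$, the two letters are adjacent in $\beta_c$. The contribution is then
$(-1)^{l-1}\varepsilon_q(\sigma)$, where $q-1$ is the number of letters placed before both. These are the letters of
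colour less than $l$, together with the letters of colour $l$ that are smaller than $p$ (if $l$ is odd) or larger
than $p+1$ (if $l$ is even). Summing over the colours of the other letters, then over $l$, gives the formulas.
\end{proof}

Call $S\subseteq[n-1]$ {\it closed} if, for each $p\in S\cap[2,n-2]$, the products $\varepsilon_pV_2$ and
$\varepsilon_pV_3$ involve only $\varepsilon_q$ with $q\in S$.

\begin{lemm}\label{closed}
A closed set that meets $[2,n-2]$ is equal to $[n-1]$.
\end{lemm}

\begin{proof}
Let $m=n-2$ and $p\in S\cap[2,m]$. If $p<m$, the coefficient of $t^{m-1}$ in $(1+t)^{p-1}(1-t^r)$ is
$1-p\neq0$. So in any case $m\in S$, and we may take $p=m$. For $0\leq j\leq m$, the coefficient of $t^j$ in
$(1+t)^{m-1}(1-t)$ is nonzero unless $j=m/2$. If $m=2$, this exponent corresponds to $q=m$, which is in $S$. If
$m\geq4$ is even, the coefficient of $t^{m/2}$ in the second polynomial of Lemma~\ref{rightformula} is
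$-2^{m/2}\binom{m-1}{m/2}\neq0$.
\end{proof}

\begin{theo}\label{main}
Let $n\geq4$, and let $\cA$ be the space of a descent statistic that determines $\run^\circ$. The following
are equivalent:
\begin{enumerate}
\item[i)] $\cA$ is a subalgebra of $\cD_n$;
\item[ii)] $\cA$ is one of the four spaces $\cW_n^\circ$, $\cW_n^\pm$, $\cV_n$, $\cD_n$.
\end{enumerate}
\end{theo}

\begin{proof}
The four spaces are algebras by Section~\ref{sec:bij}. Conversely, let $\cA$ be an algebra. It contains
$\cW_n^\circ$, so by Theorem~\ref{modules} and Proposition~\ref{left} we have $\cA=\cM_{A,B}$ with
$A\subseteq B\cup\{1\}$.

Exchanging the values $n-1$ and $n$ does not change the valleys. Exchanging $1$ and $2$ does not change the left
peaks other than $1$. By \eqref{eps}, this gives
\[
  (\id-s_{n-1})(2k_p^0+\varepsilon_p)=0,\qquad (\id-s_1)(2k_p^1-\varepsilon_p+\varepsilon_1)=0.
\]
Multiply these equations on the right by $V_x$, with $x\in\{2,3\}$. By Lemma~\ref{rightformula},
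$\varepsilon_1V_x$ involves only $\varepsilon_1$ and $\varepsilon_{n-1}$. So if $\varepsilon_q$ occurs in
$\varepsilon_pV_x$ and $q\leq n-2$, then $(q,0)$ is active for $k_p^0V_x$. If moreover $q\geq2$, then $(q,1)$ is
active for $k_p^1V_x$. Since $\cA V_x\subseteq\cA$, the sets $A\cup\{n-1\}$ and $B\cup\{1,n-1\}$ are closed.

By Lemma~\ref{closed}, $A$ is one of $\emptyset$, $\{1\}$, $[n-2]$, and $B$ is $\emptyset$ or $[2,n-2]$.
If $A=\emptyset$, we get $\cW_n^\circ$ or $\cV_n$. Otherwise $\cA$ contains $\cW_n^\pm$, so $A=B\cup\{1\}$ by
Proposition~\ref{left}, and we get $\cW_n^\pm$ or $\cD_n$.
\end{proof}

\begin{coro}
Let $n\geq4$. Among the proper subalgebras of $\cD_n$ that are spaces of statistics, both the run algebra
$\cW_n^\pm$ and the left peak algebra are maximal.
\end{coro}

\begin{proof}
Neither of $\cW_n^\pm$ and $\cV_n$ contains the other, so both are maximal by Theorem~\ref{main}. Conjugation by
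$\omega$ is an automorphism of $\cD_n$ that permutes the spaces of statistics, and it sends $\cV_n$ to the left
peak algebra.
\end{proof}

\end{document}
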